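\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\boxtimes$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Trapped modes in a Neumann strip with a box-shaped perturbation:\\ a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cardone, Durante and Nazarov on the
Neumann Laplacian in a unit strip with a box of size $2l\times\eps$ attached to
one wall. For small $\eps$, an eigenvalue occurs in $[0,\pi^2]$ precisely when
$l$ takes one of the values $l_k(\eps)=k+2\pi^2k^3\eps^2+O(\eps^3)$,
$k=1,2,\dots$ This eigenvalue is unique and simple, and it equals
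$(\pi k/l)^2=\pi^2-4\pi^4l^2\eps^2+O(\eps^3)$. Existence holds for every
$\eps>0$. The proof subtracts the cross-sectional mean, which turns the embedded
eigenvalue into the minimum of a Rayleigh quotient. It needs no scattering
theory and no analysis near the corner points. We also correct the leading term
of $l_k$, which was originally stated as $\pi k$.

\medskip
Keywords: acoustic waveguide, Neumann problem, embedded eigenvalues, trapped
modes, variational principle

\medskip
MSC: 35P05, 35P15, 47A75.
\end{abstract}

\section{Introduction}

\subsection{Formulation of the problem}

Let $\Pi=\R\times(0,1)$ be the unit strip in the $(x,y)$-plane, and let
$\varpi=(-l,l)\times(-\eps,0]$ be a box attached to its lower wall. In the
waveguide $\Pi_l^\eps=\Pi\cup\varpi$ we study the problem
\[
-\Delta u=\lambda u\ \text{ in }\Pi_l^\eps,\qquad
\partial_\nu u=0\ \text{ on }\partial\Pi_l^\eps .
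\]
A solution is a function $u\in H^1(\Pi_l^\eps)$ such that
\begin{equation}\label{weak}
q_\lambda(u,v):=(\nabla u,\nabla v)-\lambda(u,v)=0
\qquad\forall v\in H^1(\Pi_l^\eps).
\end{equation}
Here $(\ ,\ )$ is the scalar product in $L^2(\Pi_l^\eps)$, and all functions are
real. We write $\|\cdot\|$ for the corresponding norm, $\|\cdot\|_G$ for the norm
in $L^2(G)$, and $q_\lambda(u)=q_\lambda(u,u)$. The continuous spectrum of the
problem is $[0,+\infty)$, so every eigenvalue is embedded. The eigenfunctions are
called trapped modes.

Cardone, Durante and Nazarov \cite[Theorems 3 and 4]{CDN} showed that, for small
$\eps$, an eigenvalue in $[0,\pi^2]$ appears only for special lengths
$l_k(\eps)$. They proved its uniqueness and found its asymptotics. We reprove
these results in Theorems \ref{EX} and \ref{UN}. In addition, we remove the
logarithmic factors from the remainder estimates, find the next term of
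$l_k(\eps)$, and obtain existence without assuming that $\eps$ is small.

One correction is necessary. The lengths are given in \cite{CDN} as
$\pi k+o(1)$, but they are $k+o(1)$. The coefficient that has to vanish is
computed in \cite[\S3]{CDN} and is proportional to $\sin(\pi l)$, while in
\cite[\S4]{CDN} it is treated as $\sin l$. Theorem \ref{UN} shows that the
statement with $\pi k$ is false, so we prove it with $k$ in place of $\pi k$.

\subsection{Embedded eigenvalues}

If a waveguide is symmetric about its midline, one can restrict the Laplacian to
odd functions. This raises the bottom of the continuous spectrum and makes the
variational principle available \cite{ELV}. A plate parallel to the walls also
traps waves when it is off the midline \cite{ELU,DP}. In that case the functions
independent of $y$ can be split off and the variational principle applied to
their complement, see Davies and Parnovski \cite{DP}.

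Neither reduction applies directly to $\Pi_l^\eps$. The proof in \cite{CDN},
which is the only one known to us, uses the augmented scattering matrix
\cite{KN} and the fine tuning procedure of \cite{Na}. It requires matched
asymptotic expansions with a boundary layer, uniform estimates in weighted
spaces, and a contraction argument in two parameters.

The closest later work is that of Chesnel and Pagneux \cite{CP}, who treat the
same geometry with a tall box. They take $2l$ equal to the wavelength, so that
the standing plane wave satisfies the boundary condition exactly. They then find
trapped modes by tuning the height, again through the augmented scattering
matrix. For numerical results on such cavities we refer to \cite{HKN}.

\subsection{Reduction of the problem}

We combine the splitting of \cite{DP} with the resonance condition of \cite{CP}.
The height of $\Pi_l^\eps$ is discontinuous, so subtracting the cross-sectional
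mean from a function produces jumps at $x=\pm l$. These jumps do not depend on
$y$, and we simply admit them. The resulting problem has an even ground state
with an eigenvalue $\Lambda<\pi^2$. If $\sin(l\sqrt\Lambda)=0$, a multiple of
$\cos(x\sqrt\Lambda)$ placed in $|x|<l$ removes both jumps and yields a trapped
mode. Only one monotone equation for $l$ is left to solve.

Our estimates of $\Lambda$ follow a familiar pattern: a slowly decaying trial
function as in \cite{ELV}, and a lower bound through the first transverse
Fourier coefficient as in \cite{EV,HP}. Eigenvalues are counted by Neumann
bracketing, cf.\ \cite{KPV}. No result of these papers is used in the proofs.

\subsection{Plan of the paper}

Section \ref{s2} contains the reduction, and Section \ref{s3} the estimates of
$\Lambda$. In Section \ref{s4} we construct the trapped mode and state the main
theorems. Their uniqueness parts are proved in Section \ref{s5}. Section
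\ref{s6} is a supplement on eigenvalues above $\pi^2$.

\section{Cross-sectional means and a criterion for trapped modes}\label{s2}

\subsection{The reduced problem}

Put $h=1+\eps$ and cut the waveguide into
\[
B=(-l,l)\times(-\eps,1),\qquad E=\{|x|>l\}\times(0,1).
\]
Let $\mathcal H=H^1(B)\oplus H^1(E)$. Derivatives of functions in $\mathcal H$
are taken separately in $B$ and $E$, which extends $q_\lambda$ to $\mathcal H$.
Such a function belongs to $H^1(\Pi_l^\eps)$ if and only if its jumps across the
two segments $\{\pm l\}\times(0,1)$ vanish.

For $u\in\mathcal H$, let $\bar u(x)$ be the mean of $u$ over the vertical
section with abscissa $x$. Averaging commutes with $\partial_x$ in $B$ and in
$E$. Hence $\bar u\in\mathcal H$ and
\begin{equation}\label{split}
q_\lambda(u,v)=q_\lambda(u-\bar u,v-\bar v)+q_\lambda(\bar u,\bar v),
\qquad u,v\in\mathcal H .
\end{equation}
We introduce the closed subspace
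\[
V=\{w\in\mathcal H:\ \bar w=0\text{ and each of the two jumps of $w$ is
independent of }y\}.
\]
The map $v\mapsto v-\bar v$ sends $H^1(\Pi_l^\eps)$ into $V$. It is onto,
because the jumps of any $w\in V$ can be removed by adding an affine function of
$x$ in $B$. The \emph{reduced problem} is to find $w\in V$ such that
\begin{equation}\label{red}
q_\lambda(w,z)=0\qquad\forall z\in V .
\end{equation}

\subsection{The criterion}

\begin{proposition}\label{crit}
Let $\lambda\ge0$. A function $u\in H^1(\Pi_l^\eps)$ solves \eqref{weak} if and
only if $w=u-\bar u$ solves \eqref{red} and
\begin{equation}\label{mean}
\bar u=0\ \text{ for }|x|>l,\qquad
\bar u''+\lambda\bar u=0\ \text{ for }|x|<l,\qquad
\bar u'(\pm l\mp0)=0 .
\end{equation}
If $u$ is a nonzero solution, then $w\ne0$.
\end{proposition}

\begin{proof}
Let $u$ solve \eqref{weak}. The test function $v=f(x)$ with
$f\in C_c^\infty(\R)$ gives
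\[
\int_{|x|>l}(\bar u'f'-\lambda\bar uf)\,dx
+h\int_{-l}^{l}(\bar u'f'-\lambda\bar uf)\,dx=0 .
\]
Thus $\bar u''+\lambda\bar u=0$ for $|x|>l$, and $\bar u=0$ there because
$\bar u$ is square integrable. What remains of the identity is the weak form of
the Neumann problem on $(-l,l)$. So \eqref{weak} implies \eqref{mean}.

Whenever \eqref{mean} holds, the last term in \eqref{split} vanishes for all
$v$, and therefore \eqref{weak} is equivalent to \eqref{red}. Finally, if $w=0$,
then $u=\bar u$ has no jumps. Hence $\bar u(l-0)=\bar u'(l-0)=0$, and $u=0$ by
\eqref{mean}.
\end{proof}

\section{The ground state of the reduced problem}\label{s3}

\subsection{Asymptotics}

Set
\begin{equation}\label{Lam}
\Lambda=\Lambda(l,\eps)=\inf\bigl\{\|\nabla w\|^2/\|w\|^2:\
w\in V\setminus\{0\},\ w\text{ is even in }x\bigr\}.
\end{equation}
The Poincar\'e inequality on vertical sections gives
\begin{equation}\label{poin}
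\|w_y\|_B^2\ge\pi^2h^{-2}\|w\|_B^2,\qquad
\|w_y\|_E^2\ge\pi^2\|w\|_E^2,\qquad w\in V .
\end{equation}
In particular, $\Lambda\ge\pi^2h^{-2}$. We shall use the function
\[
\phi(y)=\sqrt2\cos(\pi y)\ \text{ for }y\ge0,\qquad
\phi(y)=\sqrt2\ \text{ for }y<0 .
\]

\begin{lemma}\label{bounds}
Let $t=2\pi^2\eps$. Then
\begin{equation}\label{two}
\frac{t^2l^2}{h(h+6tl^2)}\le\pi^2-\Lambda\le\frac{t^2l^2}{(1-t)^2}.
\end{equation}
The left inequality holds for all $l,\eps>0$, and the right one for $t<1$.
\end{lemma}

\begin{proof}
Put $\kappa=tl/h$. Let $u=\phi(y)$ in $B$ and $u=\phi(y)e^{-\kappa(|x|-l)}$ in
$E$, and take $w=u-\bar u\in V$. On each section of $B$ we have
$\int w_y^2\,dy=\pi^2$ and $\int w^2\,dy=1+2\eps/h$. In $E$ we have
$\|w\|_E^2=1/\kappa$, $\|w_x\|_E^2=\kappa$ and $\|w_y\|_E^2=\pi^2/\kappa$. Hence
\[
q_{\pi^2}(w)=\kappa-2tl/h=-\kappa,\qquad \|w\|^2\le\kappa^{-1}+6l .
\]
This gives $\pi^2-\Lambda\ge\kappa^2/(1+6l\kappa)$, which is the left
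inequality.

Now let $t<1$, and let $w\in V$ with $\|w\|=1$. Define
$a(x)=\int_0^1w(x,y)\phi(y)\,dy$. Since $\int_0^1\phi\,dy=0$, the constant jumps
of $w$ do not affect $a$. Therefore $a\in H^1(\R)$, and
\[
\|a\|_\R\le1,\qquad \|a'\|_\R\le\|w_x\|,\qquad
\max a^2\le\|a\|_\R\|a'\|_\R\le\|a'\|_\R .
\]
For almost every $x\in(-l,l)$, write $w(x,y)=c+a\phi(y)+r(y)$ on $(-\eps,1)$,
where $c$ is a constant and $r$ is orthogonal to $1$ and $\phi$ in $L^2(0,1)$.
Then $\int_0^1r'\phi'\,dy=0$ and $\int_0^1r'^2dy\ge4\pi^2\int_0^1r^2dy$. Since
$r$ has a zero and $h<3/2$, the number $R=\max|r|$ satisfies
$R^2\le\frac32\int_{-\eps}^1r'^2dy$. Also $\int w^2dy\le\int(w-c)^2dy$ over the
section, because $\bar w=0$. Consequently,
\begin{align*}
\int_{-\eps}^1(w_y^2-\pi^2w^2)\,dy
&\ge\int_{-\eps}^1r'^2dy-\pi^2\int_0^1r^2dy
-\pi^2\int_{-\eps}^0(\sqrt2\,a+r)^2dy\\
&\ge\frac12R^2-\frac t2\bigl(\sqrt2\,|a|+R\bigr)^2
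\ \ge\ -\beta a^2,\qquad \beta:=\frac t{1-t}.
\end{align*}
The last step uses $(A+R)^2\le A^2/(1-t)+R^2/t$. Integrating over $(-l,l)$ and
applying \eqref{poin} in $E$, we obtain
\[
q_{\pi^2}(w)\ge\|a'\|_\R^2-\beta\int_{-l}^la^2dx
\ge\|a'\|_\R^2-2l\beta\|a'\|_\R\ge-l^2\beta^2 .
\]
This is the right inequality.
\end{proof}

\subsection{Existence and dependence on the length}

\begin{lemma}\label{ground}
For all $l,\eps>0$, problem \eqref{red} with $\lambda=\Lambda$ has a nonzero
even solution $w_0$. The function $l\mapsto l^2\Lambda(l,\eps)$ is continuous
and strictly increasing.
\end{lemma}

\begin{proof}
Let $w_n$ be a minimizing sequence in \eqref{Lam} with $\|w_n\|=1$. Along a
subsequence, $w_n\to w_0$ weakly in $V$ and strongly in $L^2(B)$. By
\eqref{poin},
\[
q_\Lambda(w)+\Lambda\|w\|_B^2\ge(\pi^2-\Lambda)\|w\|_E^2,\qquad w\in V,
\]
and $\Lambda<\pi^2$ by Lemma \ref{bounds}. Since $q_\Lambda(w_n)\to0$, this
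inequality excludes $w_0=0$. Its left-hand side is a continuous nonnegative
quadratic form on $V$, so it is weakly lower semicontinuous. Hence
$q_\Lambda(w_0)\le0$, and $w_0$ is a minimizer. Thus $q_\Lambda(w_0,z)=0$ for
even $z\in V$, and the same holds for odd $z$ by parity.

The substitution $x=ls$ gives
\[
l^2\Lambda(l,\eps)=\inf\frac{\|w_s\|^2+l^2\|w_y\|^2}{\|w\|^2},
\]
where the trial functions and the norms are those of the fixed domain
$\Pi_1^\eps$. This is an infimum of affine functions of $l^2$ whose slopes are
at least $\pi^2h^{-2}$. As a function of $l^2$ it is therefore strictly
increasing and concave, hence also continuous.
\end{proof}

\section{Construction of a trapped mode}\label{s4}

\subsection{The equation for the length}\label{s41}

Fix $k\in\N=\{1,2,\dots\}$ and $\eps>0$. By Lemma \ref{ground} and the bounds
$\pi^2h^{-2}\le\Lambda<\pi^2$, the equation
\begin{equation}\label{res}
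l^2\Lambda(l,\eps)=\pi^2k^2
\end{equation}
has exactly one positive root $l_k(\eps)$, and
\begin{equation}\label{loc}
k<l_k(\eps)\le k(1+\eps).
\end{equation}
Let $l=l_k(\eps)$. Since $w_0$ is even, its trace from $B$ exceeds its trace
from $E$ by the same constant $j$ on both segments. The function
\[
u=w_0-(-1)^kj\cos(\pi kx/l)\ \text{ in }B,\qquad u=w_0\ \text{ in }E
\]
has no jumps, so it belongs to $H^1(\Pi_l^\eps)$. Its mean satisfies
\eqref{mean} with $\lambda=(\pi k/l)^2=\Lambda$, and $u-\bar u=w_0\ne0$. By
Proposition \ref{crit}, $u$ is a trapped mode.

\subsection{The main results}

\begin{theorem}\label{EX}
Let $k\in\N$. For every $\eps>0$, problem \eqref{weak} with $l=l_k(\eps)$ has
the eigenvalue $\lambda_k^\eps=(\pi k/l_k(\eps))^2\in(0,\pi^2)$. There are
$\eps_k,c_k>0$ such that, for $\eps\in(0,\eps_k)$,
\begin{equation}\label{asy}
\bigl|\lambda_k^\eps-\pi^2+4\pi^4l_k(\eps)^2\eps^2\bigr|\le c_k\eps^3,\qquad
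\bigl|l_k(\eps)-k-2\pi^2k^3\eps^2\bigr|\le c_k\eps^3,
\end{equation}
and $\lambda_k^\eps$ is simple and is the only eigenvalue in $[0,\pi^2]$.
\end{theorem}

\begin{theorem}\label{UN}
Suppose that
\begin{equation}\label{small}
\eps<1,\qquad 8l^2\eps\le1 .
\end{equation}
If problem \eqref{weak} has an eigenvalue $\lambda\in[0,\pi^2]$, then $\lambda$
is simple, and $l=l_k(\eps)$, $\lambda=\lambda_k^\eps$ for some $k\in\N$.

In particular, let $k\in\N$, $\delta>0$ and
$\eps<\min\{\delta/k,\ 1/(8(k+1)^2)\}$. If
$l\in[k-1+\delta,\,k+1-\delta]$ and $l\ne l_k(\eps)$, then there is no trapped
mode with $\lambda\in[0,\pi^2]$.
\end{theorem}

The existence part of Theorem \ref{EX} was proved in Section \ref{s41}. The
first estimate in \eqref{asy} follows from \eqref{two} and \eqref{loc}, since
$\lambda_k^\eps=\Lambda(l_k(\eps),\eps)$. Using \eqref{loc} again, we get
$\lambda_k^\eps=\pi^2(1-4\pi^2k^2\eps^2)+O(\eps^3)$. The identity
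$l_k(\eps)=\pi k(\lambda_k^\eps)^{-1/2}$ then gives the second estimate.

By \eqref{loc}, the first assertion of Theorem \ref{UN} implies both the second
one and the last claim of Theorem \ref{EX}. It remains to prove that assertion.

\section{Proof of the uniqueness assertions}\label{s5}

Throughout this section we assume \eqref{small}. Since $h^{-2}>1-2\eps$, it
implies
\begin{equation}\label{gap}
(2l)^{-2}+h^{-2}>1,\qquad 4h^{-2}>1 .
\end{equation}

\subsection{A bracketing inequality}

\begin{lemma}\label{brack}
Let $f\in\mathcal H\setminus\{0\}$, and consider the two cases
\begin{itemize}
\item[(N)] $\bar f=0$, and $e_n(y)=\cos(\pi n(1-y)/h)$;
\item[(D)] $f$ vanishes at both ends of almost every vertical section, and
$e_n(y)=\sin(\pi n(1-y)/h)$.
\end{itemize}
In either case, if $\int_Bfe_1\,dx\,dy=0$, then $q_{\pi^2}(f)>0$.
\end{lemma}

\begin{proof}
Expand $f$ in $B$ in the functions $\cos(\pi m(x+l)/(2l))\,e_n(y)$ with $m\ge0$
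and $n\ge1$. The corresponding eigenvalues of $-\Delta$ are
$\pi^2(m^2(2l)^{-2}+n^2h^{-2})$. The term $(m,n)=(0,1)$ is absent, so
\eqref{gap} gives $\|\nabla f\|_B^2\ge(\pi^2+\theta)\|f\|_B^2$ with some
$\theta>0$. In both cases we also have $\|f_y\|_E^2\ge\pi^2\|f\|_E^2$. Thus
$q_{\pi^2}(f)\ge\theta\|f\|_B^2+\|f_x\|_E^2$. The right-hand side is positive,
because a function in $L^2(E)$ with $f_x=0$ vanishes.
\end{proof}

\subsection{Absence of trapped modes with zero mean}

Condition \eqref{mean} restricts $l$ only if $\bar u\ne0$. We verify this with
the help of a stream function.

\begin{lemma}\label{zero}
If $u$ is an even solution of \eqref{weak} with $\lambda\in[0,\pi^2]$ and
$\bar u=0$, then $u=0$.
\end{lemma}

\begin{proof}
Let $Tf(x,y)=\int_y^1f(x,s)\,ds$. The operator $T$ is bounded in
$L^2(\Pi_l^\eps)$ and in $\mathcal H$, commutes with $\partial_x$, and satisfies
$(Tf)_y=-f$. All sections end at $y=1$, so $T$ creates no jumps and maps
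$H^1(\Pi_l^\eps)$ into itself. If $\bar f=0$, then $Tf$ vanishes at both ends of
the sections, and integration by parts in $y$ gives $(f,Tg)=-(Tf,g)$ for all
$g\in L^2(\Pi_l^\eps)$. This applies to $f=u$ and to $f=u_x$.

Put $U=Tu$ and $\psi=U_x=Tu_x$. Taking $v=Tg$ in \eqref{weak}, we find
\begin{equation}\label{stream}
(\psi,g_x)=(\lambda U-u_y,g)\qquad\forall g\in H^1(\Pi_l^\eps).
\end{equation}
In particular, $\psi_x=u_y-\lambda U$ in the sense of distributions. Since
$\psi_y=-u_x$, we have $\psi\in H^1(\Pi_l^\eps)$. Next,
$(u_y,U)=-(u,U_y)=\|u\|^2$, so \eqref{stream} with $g=U$ reads
$\|\psi\|^2=\lambda\|U\|^2-\|u\|^2$. As $\|\nabla u\|^2=\lambda\|u\|^2$, it
follows that
\[
\|\nabla\psi\|^2=\|u_x\|^2+\|u_y-\lambda U\|^2
=\|\nabla u\|^2-2\lambda\|u\|^2+\lambda^2\|U\|^2=\lambda\|\psi\|^2 .
\]
Hence $q_{\pi^2}(\psi)\le0$. But $\psi$ vanishes at both ends of the sections,
and it is odd in $x$, so $\int_B\psi e_1\,dx\,dy=0$. Case (D) of Lemma
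\ref{brack} forces $\psi=0$. Then $u_x=0$, so $u=0$ in $\Pi$. Being a solution
of the Helmholtz equation, $u$ is real-analytic and vanishes everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{UN}}

Let $u\ne0$ solve \eqref{weak} with $\lambda\in[0,\pi^2]$. By Proposition
\ref{crit}, $w=u-\bar u$ is a nonzero solution of \eqref{red}. Either
$\lambda=\Lambda$, or $(w,w_0)=(\nabla w,\nabla w_0)=0$. In both cases
$q_{\pi^2}\le0$ on the span of $w$ and $w_0$. If this span were two-dimensional,
it would contain a nonzero $f$ with $\int_Bfe_1\,dx\,dy=0$, contrary to case (N)
of Lemma \ref{brack}. So $w$ is a multiple of $w_0$, and $\lambda=\Lambda>0$.

By Proposition \ref{crit}, the map $u\mapsto u-\bar u$ is injective on the
eigenspace. Hence $\lambda$ is simple. Moreover, $u(x,y)$ and $u(-x,y)$ have the
same image, so $u$ is even. Lemma \ref{zero} now gives $\bar u\ne0$. According
to \eqref{mean}, on $(-l,l)$ the mean $\bar u$ is a nonzero multiple of
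$\cos(x\sqrt\Lambda)$, and $\sin(l\sqrt\Lambda)=0$. Thus \eqref{res} holds for
some $k\in\N$, that is, $l=l_k(\eps)$ and $\lambda=\lambda_k^\eps$. This
completes the proofs of Theorems \ref{EX} and \ref{UN}.\hfill$\boxtimes$

\section{Eigenvalues above the threshold}\label{s6}

The theorems of \cite{CDN} concern the segment $[0,\pi^2]$. It is remarked in
\cite[\S7.4]{CDN} that there are no further eigenvalues below
$4\pi^2-c\sqrt\eps$, and the higher thresholds are left open. That remark also
has a short proof, in a sharper form.

\begin{proposition}
For every $L>0$ there is $C>0$ such that, for $l\le L$ and $\eps\le1$, each
eigenvalue $\lambda\in[\pi^2,4\pi^2]$ of \eqref{weak} satisfies
$\lambda\ge4\pi^2-C\eps$.
\end{proposition}

\begin{proof}
The constants below depend on $L$ only. Normalize the eigenfunction $u$ in
$H^1(\Pi_l^\eps)$, so that $\|u\|^2=(1+\lambda)^{-1}$. Put $\phi_0=1$ and
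$\phi_1=\phi$. For $n=0,1$, let $a_n(x)=\int_0^1u\phi_n\,dy$ and
$\nu_n=\lambda-\pi^2n^2\ge0$. The test function $f(x)\phi_n(y)$ with
$f\in H^1(\R)$ gives
\[
\Bigl|\int_\R(a_n'f'-\nu_na_nf)\,dx\Bigr|
=\Bigl|\phi_n(0)\int_\varpi(u_xf'-\lambda uf)\,dx\,dy\Bigr|
\le C\sqrt\eps\,\|f\|_{H^1(-l,l)} .
\]
As in Proposition \ref{crit}, it follows that $a_n=0$ for $|x|\ge l$. Choose $f$
so that $-f''-\nu_nf=a_n$ on $(-l,l)$ and $f(0)=f'(0)=0$. Then the left-hand
side equals $\|a_n\|_\R^2$, and $\|f\|_{H^1(-l,l)}\le C\|a_n\|_\R$. Hence
$\|a_n\|_\R^2\le C\eps$. The embedding $H^1\subset L^\infty$ on vertical
sections gives $\|u\|_\varpi^2\le C\eps$. Expanding $u$ in $\Pi$ in a cosine
series in $y$, we conclude that
\[
4\pi^2\|u\|^2\le C\eps+\|u_y\|^2\le C\eps+\lambda\|u\|^2 .
\]
Since $\|u\|^2\ge(1+4\pi^2)^{-1}$, the claim follows.
\end{proof}

\end{document}
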